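\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ESF}{\operatorname{ESF}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Generation by any number of Ewens permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $t$ independent Ewens permutations with parameter $\alpha$ generate $A_n$ or $S_n$ with probability $\exp(-n(\alpha/(\alpha+n-1))^t)+o(1)$, uniformly in $t\geq2$ and $\alpha\geq0$, and we find the exact order of the error term for every $t$. With high probability generation occurs as soon as the last common fixed point disappears. This answers a question of Eberhard. We also give an asymptotic formula for the probability of generation, with relative error $o(1)$, for all $t$ and $\alpha$, however small that probability may be.
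\end{abstract}

\maketitle

\section{Introduction}

A random permutation $\pi\in S_n$ has the Ewens distribution $\ESF(\alpha,n)$ if it takes each value $\sigma$ with probability $\alpha^{C(\sigma)}/\alpha^{(n)}$. Here $C(\sigma)$ counts the cycles of $\sigma$, and $\alpha^{(n)}=\alpha(\alpha+1)\cdots(\alpha+n-1)$. The case $\alpha=0$, a uniform $n$-cycle, is defined by continuity. Let $\pi_1,\pi_2,\dots\sim\ESF(\alpha,n)$ be independent, and let $G=G_t=\langle\pi_1,\dots,\pi_t\rangle$.

In the uniform case $\alpha=1$, Dixon~\cite{dixon} showed that $G_2\geq A_n$ with high probability. Eberhard~\cite{eberhard} proved that, for fixed $t\geq2$ and any $\alpha$,
\begin{equation}\label{old}
 P(G\geq A_n)=e^{-n(\alpha/n)^t}+O_t(1/\log n).
\end{equation}
Thus no fixed $t$ suffices when $\alpha\geq n^{1-o(1)}$, and he asked how many permutations are required in that range. Our first theorem removes the restriction on $t$ and has an optimal error term. Put
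\[
 \lambda=n\left(\frac{\alpha}{\alpha+n-1}\right)^t,
 \qquad
 \eta=\frac{1+t(n^{1/t}+n^{-1/t}-2)}{n}.
\]
The number $\lambda$ is the expected number of fixed points of $G$. The number $\eta$ decreases with $t$, so it is always $O(n^{-1/2})$. It has order $n^{-1+1/t}$ for fixed $t$, and order $1/n$ for $t\geq\log^2n$.

\begin{theorem}\label{main}
For all $t\geq2$ and $\alpha\geq0$,
\[
 P(G\geq A_n)=e^{-\lambda}+O(\eta),
\]
with an absolute implicit constant. For every $t=t(n)\geq2$ there is some $\alpha=\alpha(n)$ for which $e^{-\lambda}-P(G\geq A_n)\sim\eta/(2e)$.
\end{theorem}

\begin{theorem}\label{hitting}
Let $\tau$ be the least $t$ such that $G_t\geq A_n$, and let $\tau_0$ be the least $t\geq2$ such that $G_t$ has no fixed point. Then $P(\tau=\tau_0)\to1$ as $n\to\infty$, uniformly in $\alpha$.
\end{theorem}

Theorem~\ref{main} says that the distribution function of $\tau$ is within $O(n^{-1/2})$ of that of
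\[
 \max\left\{2,\left\lceil\frac{\log n+Y}{\log(1+(n-1)/\alpha)}\right\rceil\right\},
 \qquad\text{where } P(Y\leq y)=e^{-e^{-y}}.
\]
So for $\alpha\geq n^{1-o(1)}$ the number of permutations required is asymptotically $\log n/\log(1+n/\alpha)$. For example, it is about $\log_2n$ when $\alpha=n$, and about $(\alpha/n)\log n$ when $\alpha/n\to\infty$.

With fewer permutations than this, generation is unlikely, and an additive estimate says little. We show that intransitivity is still the only significant obstruction.

\begin{theorem}\label{conditional}
There is an absolute constant $c>0$ such that, for all $t\geq2$ and $\alpha\geq0$,
\[
 P(G\geq A_n\mid G\text{ is transitive})=1-O(e^{-cn}).
\]
\end{theorem}

This lets us find the probability of generation asymptotically in every range. For $\alpha>0$ let $s$ be the unique positive solution of
\begin{equation}\label{s-def}
 \frac{s}{n+s}=\left(\frac{\alpha+s}{\alpha+n+s}\right)^t,
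\end{equation}
and put
\[
 \delta=1-\frac{ts}{\alpha+s},\qquad
 \gamma=1-\frac{ts(n+s)}{(\alpha+s)(\alpha+n+s)},\qquad
 \xi=\frac{((t-1)n)^{3/2}}{t^{1/2}\alpha}.
\]

\begin{theorem}\label{relative}
Let $t=t(n)\geq2$ and $\alpha=\alpha(n)>0$, and let $n\to\infty$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\xi\to\infty$ then
\[
 P(G\geq A_n)\sim\frac{\delta}{\sqrt\gamma}\,
 \frac{n^ns^s}{(n+s)^{n+s}}\left(\frac{(\alpha+s)^{(n)}}{\alpha^{(n)}}\right)^t.
\]
\item If $\xi=O(1)$ then
\[
 P(G\geq A_n)\sim\frac{(n-1)!}{n}\binom{tn}{n-1}
 \frac{\alpha^{(t-1)n+1}}{(\alpha^{(n)})^t}\,E(e^{\xi\mathcal B}),
\]
where $\mathcal B$ is the area under a standard Brownian excursion.
\end{enumerate}
\end{theorem}

Every sequence of parameters has a subsequence to which (a) or (b) applies.

Apart from \eqref{old}, the closest earlier results are those of Eberhard and Garzoni~\cite{EG1,EG2}, who estimate, up to an additive $o(1)$, the probability that two random permutations with prescribed cycle types and not too many fixed points generate at least $A_n$. The bound for transitive subgroups in \cite[Theorem~2.2]{eberhard} is likewise additive, and it requires $\alpha=O(n/\log^2n)$. Invariable generation under the Ewens distribution behaves quite differently: see Brito, Fowler, Junge and Levy~\cite{BFJL} and the recent work of Burnette~\cite{burnette}.

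There is also a useful comparison with random graphs. If $t,\alpha\to\infty$ with $n$ and $c=tn/\alpha$ fixed, the nontrivial $\pi_i$ become transpositions, which form a random graph with edge probability $1-e^{-c/n}$. In this limit Theorem~\ref{main} becomes the Erd\H os--R\'enyi connectivity theorem, and the expression in Theorem~\ref{relative}(a) becomes Stepanov's formula~\cite{stepanov}, $(1-c/(e^c-1))(1-e^{-c})^n$. We borrow several ideas from that subject. Behrisch, Coja-Oghlan and Kang~\cite{BCK} obtain connectivity probabilities from a local limit theorem for the giant component of a larger random hypergraph. Bollob\'as and Riordan prove a central limit theorem for the giant component using an exploration process~\cite{BR1}, and pass from central to local limit theorems by smoothing~\cite{BR2}; we use convexity for the latter step. The role of Brownian excursion in counting connected graphs was explained by Spencer~\cite{spencer}.

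The classification of finite simple groups enters only in our treatment of primitive groups, through \cite{maroti,PS}. We do not know whether it can be avoided in Theorem~\ref{conditional}.

\subsection{Notation}
We write $T_m$ for the event that $t$ independent $\ESF(\alpha,m)$ permutations generate a transitive subgroup of $S_m$, and $N_k$ for the number of $G$-invariant $k$-subsets of $\Omega=\{1,\dots,n\}$. We put $a_k=(\alpha^{(k)})^t/k!$. All estimates are uniform in both $t$ and $\alpha$. We assume that $n$ is large and, by continuity, that $\alpha>0$.

\section{Exploring an orbit}

We reveal the orbit of the point $1$ in rounds. Initially only $1$ is \emph{discovered}. In round $j$ we take the $j$th discovered point $x$ and reveal $\pi_1(x),\dots,\pi_t(x)$ in turn. Each of these $t$ \emph{steps} is a \emph{success} if it discovers a new point. Let $U_j$ be the number of undiscovered points after round $j$, and let $Q_j=n-j-U_j$ be the number of discovered points awaiting their turn. The orbit has size
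\[
 L=\min\{j:Q_j=0\}.
\]

\begin{lemma}\label{chain}
Given the past, a step in round $j$ which begins with $u$ undiscovered points succeeds with probability $u/(\alpha+n-j)$.
\end{lemma}
\begin{proof}
Suppose the step reveals $\pi_i(x)$. The $j-1$ known values of $\pi_i$ divide $\Omega$ into some cycles and $n-j+1$ directed paths, possibly single points, one of which ends at $x$. Completing $\pi_i$ amounts to choosing a permutation of these paths, and this permutation has law $\ESF(\alpha,n-j+1)$. It sends the path ending at $x$ to any specified other path with probability $1/(\alpha+n-j)$. Each undiscovered point is such a path.
\end{proof}

We may therefore construct $(U_j)$ from independent uniform variables $V_1,V_2,\dots$ in $[0,1]$, declaring step $i$ a success if $V_i\leq u/(\alpha+n-j)$. We use this rule to define $U_j$ and $Q_j$ for all $j\leq n$, even after time $L$. By induction on the steps,
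\begin{equation}\label{monotone}
 \text{each $Q_j$ is a nonincreasing function of $\alpha$ and of every $V_i$.}
\end{equation}
Since $Q_j\geq Q_{j-1}-1$, we have $L>m$ if and only if $Q_1,\dots,Q_m\geq1$. So $L$ is monotone in the same sense.

Record successes by $1$ and failures by $0$. For a string of zeros and ones, define the \emph{height} $h_i$ to be the number of ones among the first $i$ letters, minus $\lfloor i/t\rfloor$. A \emph{$t$-word of size $m$} is a string of length $tm$ with $h_i\geq0$ for $i<tm$ and $h_{tm}=-1$. It has $m-1$ ones and $(t-1)m+1$ zeros. Its \emph{weight} is the product of $1+h_{i-1}/\alpha$ over the positions $i$ of its zeros. Let $w_t(m)$ be the total weight of all $t$-words of size $m$. Call a word \emph{simple} if each of its first $m-1$ rounds has exactly one success. There are $t^{m-1}$ simple words, so $w_t(m)\geq t^{m-1}$.

\begin{lemma}\label{words}
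\begin{enumerate}[label=\upshape(\alph*)]
\item $P(L=m)=\alpha^{(t-1)m+1}w_t(m)\,a_{n-m}/(na_n)$. In particular
\begin{equation}\label{Tn-formula}
 P(T_n)=(n-1)!\,\alpha^{(t-1)n+1}w_t(n)/(\alpha^{(n)})^t.
\end{equation}
\item $w_t(m)^2\leq w_t(m-1)w_t(m+1)$ for $m\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Q_j=h_{tj}+1$, we have $L=m$ exactly when the first $tm$ steps spell a $t$-word. If step $i$ lies in round $j$, it fails with probability $(\alpha+h_{i-1})/(\alpha+n-j)$. The numerators for the successes are $n-1,\dots,n-m+1$. Multiplying gives (a).

For (b), take two words of size $m$. Run the first during the time interval $[0,tm]$ and the second during $[t,t(m+1)]$. The first height minus the second is nonnegative at time $t$, is negative at time $tm$, and changes by at most $1$ in each step. Exchange the tails of the words at the first time the heights agree. This is a weight-preserving injection into pairs of words of sizes $m+1$ and $m-1$.
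\end{proof}

Weighted paths of this kind are well known: see Cori~\cite{cori} for $t=2$, and P\'etr\'eolle, Sokal and Zhu~\cite{PSZ} for a general theory with positivity results much stronger than (b). The next lemma uses Harper's method of real zeros~\cite{harper}.

\begin{lemma}\label{bernoulli}
Let $\alpha$ be a positive integer and put $\theta_j=(1-j/(\alpha+n-1))^t$. Let $0\leq i\leq j<n$ and $\vartheta=\theta_j/\theta_i$. Conditional on $U_i=u$, the variable $U_j$ is distributed as a sum of independent Bernoulli variables, with
\[
 E(U_j)=u\vartheta,\qquad
 E(U_j(U_j-1))=u(u-1)\vartheta^2\prod_{l=i+1}^j\left(1-\frac1{(\alpha+n-l-1)^2}\right)^t.
\]
In particular its variance is at most $u\vartheta(1-\vartheta)$.
\end{lemma}
\begin{proof}
Throughout round $l$ the number $v$ of undiscovered points is at most the integer $D=\alpha+n-l$. This follows by induction, because a step with $v=D$ is certain to succeed. One step therefore replaces the polynomial $f(x)=E((1+x)^v)$ by $f(x)-xf'(x)/D$. This multiplies the $r$th factorial moment by $1-r/D$, which gives the two formulae. The same operation replaces $x^Df(1/x)$ by $x/D$ times its derivative, so by Rolle's theorem all zeros of $f$ remain real. A probability generating polynomial with only real zeros is a product of linear ones.
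\end{proof}

We also need first moment estimates. Parts (a) and (b) below are taken from \cite[Lemma~3.2]{eberhard} and its proof.

\begin{lemma}\label{first-moment}
We have $E(N_k)=a_ka_{n-k}/a_n$, and the expected number of orbits of size $k$ is $P(T_k)E(N_k)$. Thus
\begin{equation}\label{L-law}
 P(L=k)=\frac kn P(T_k)E(N_k).
\end{equation}
Moreover:
\begin{enumerate}[label=\upshape(\alph*)]
\item $E(N_k)\leq\frac{n^k}{k!}\left(\frac{\alpha+k-1}{\alpha+n-1}\right)^{tk}\leq\frac{\lambda^k}{k!}e^{tk^2/\alpha}$;
\item $E(N_k)$ is nonincreasing in $k\geq1$ for $(\alpha-1)/(t-1)\leq k\leq n/2$;
\item if $\alpha\leq t$ then $P(T_n)=1-O(1/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weight $\alpha^{C(\pi)}$ factors over an invariant set and its complement. So each $\pi_i$ preserves a given $k$-set with probability $\alpha^{(k)}\alpha^{(n-k)}/\alpha^{(n)}$, and the two restrictions are then independent Ewens permutations. This gives the opening statements and (a). For (b), we have $E(N_{k+1})/E(N_k)=f(k+1)/f(n-k)$, where $f(x)=(x+\alpha-1)^t/x$ is increasing for $x\geq\max\{1,(\alpha-1)/(t-1)\}$.

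If $\alpha\leq t$ then $\alpha+k-1\leq kt$. Since $(1+y/t)^t\geq(1+y/2)^2$ for $y\geq0$, part (a) gives $E(N_k)=O(n^{-k})$ for $k=1,2$. By (b), $1-P(T_n)\leq E(N_1)+nE(N_2)=O(1/n)$.
\end{proof}

\section{Transitive subgroups}

In this section we prove Theorem~\ref{conditional}. As $P(T_n)$ can be arbitrarily small, we compare weighted counts directly. Write $\ell(g)=m-C(g)$ for the least number of transpositions with product $g\in S_m$. The \emph{excess} of a tuple $\mathbf g\in S_m^k$ is
\[
 \ex(\mathbf g)=\sum_i\ell(g_i)-(m-1)=(k-1)m+1-\sum_iC(g_i).
\]
It is nonnegative if $\mathbf g$ is transitive, that is, generates a transitive group. In this language \eqref{Tn-formula} reads
\begin{equation}\label{excess-sum}
 \sum_{\mathbf g\in S_m^k\text{ transitive}}\alpha^{-\ex(\mathbf g)}=(m-1)!\,w_k(m).
\end{equation}
Conditional on $T_n$, the tuple $\boldsymbol\pi=(\pi_1,\dots,\pi_t)$ has law proportional to $\alpha^{-\ex(\boldsymbol\pi)}$.

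\begin{lemma}\label{blocks}
Let $\alpha\geq1$, let $n=rd$ with $r,d\geq2$, and put $t'=(t-1)r+1$. Conditional on $T_n$, the probability that $G$ preserves a partition into $r$ blocks of size $d$ is at most $w_t(r)w_{t'}(d)/w_t(n)$.
\end{lemma}
\begin{proof}
Fix the partition $\Omega_1,\dots,\Omega_r$ and the transitive tuple $\boldsymbol\sigma\in S_r^t$ induced on the blocks. The graph of $\boldsymbol\sigma$ has $rt$ edges $x\to\sigma_i(x)$, and to specify $\boldsymbol\pi$ is to give a bijection $\Omega_x\to\Omega_{\sigma_i(x)}$ for each edge. Mark one edge in each cycle of each $\sigma_i$. The unmarked edges still connect the graph, so we may fix a spanning tree consisting of unmarked edges.

There are $d!^{r-1}$ choices for the bijections on the tree, and they identify every block with $\Omega_1$. The other $t'$ edges then carry elements of $S_d$. These generate the group induced on $\Omega_1$ by its stabilizer in $G$, which is transitive if $G$ is. Replace the element on each marked edge by the product around its cycle. This is a bijective change of variables which preserves the generated group. Call the resulting tuple $\mathbf g\in S_d^{t'}$.

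As in \cite[Lemma~4.1]{eberhard}, the number of cycles of $\pi_i$ lying over a cycle of $\sigma_i$ is the number of cycles of the product around it. So $\sum_iC(\pi_i)$ is the sum of $C(g_j)$ over marked edges. There are $t'-\sum_iC(\sigma_i)=\ex(\boldsymbol\sigma)$ unmarked edges outside the tree, and each has $C(g_j)\geq1$. Since $(t'-1)d=(t-1)n$, it follows that
\[
 \ex(\boldsymbol\pi)\geq\ex(\boldsymbol\sigma)+\ex(\mathbf g).
\]
By \eqref{excess-sum}, the sum of $\alpha^{-\ex(\boldsymbol\pi)}$ over the tuples in question is at most
\[
 \frac{n!}{d!^rr!}\cdot(r-1)!\,w_t(r)\cdot d!^{r-1}\cdot(d-1)!\,w_{t'}(d)=(n-1)!\,w_t(r)w_{t'}(d).\qedhere
\]
\end{proof}

\begin{lemma}\label{substitution}
In the same situation, $w_t(n)\geq2^{(r-1)(d-1)/4}\,w_t(r)w_{t'}(d)$.
\end{lemma}
\begin{proof}
Let $W(y,j)$ be the total weight of the possible rounds of a $t'$-word which start at height $y\geq0$ and contain $j$ ones. Then
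\[
 w_{t'}(d)=\sum\prod_{l<d}W(y_l,j_l),
\]
where the sum is over sequences of nonnegative integers with $y_1=0$, $y_{l+1}=y_l+j_l-1$ for $l<d$, and $y_d=j_d=0$.

A $t$-word of size $r$ has exactly $t'$ zeros. Consider the strings obtainable from such words by changing $j$ zeros into ones. Read as $r$ rounds of length $t$ starting at height $y$, such a string stays at height at least $y$ until its last step, and ends at height $y+j-1$. Let $W'(y,j)$ be the total weight of the distinct strings of this form. By concatenating them we get
\[
 w_t(n)\geq W'(0,0)\sum\prod_{l<d}W'(y_l,j_l),\qquad W'(0,0)=w_t(r).
\]
The strings obtained from any one $t$-word already have total weight at least $W(y,j)$, because the height before a surviving zero is at least $y$ plus the number of earlier changes. Hence $W'\geq W$. Since $\sum_{l<d}j_l=d-1$, at least $(d-1)/2$ indices $l<d$ have $j_l\leq1$. So it suffices to show that
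\[
 W'(y,j)\geq2^{(r-1)/2}W(y,j)\qquad(j=0,1).
\]

Use the $t^{r-1}$ simple words. They give $W'(y,0)\geq t^{r-1}W(y,0)$. When $j=1$, the changed letter is either in the last round or in the unique round containing two ones, so each string arises at most twice, and $W'(y,1)\geq\frac12t^{r-1}W(y,1)$. This is enough unless $t=r=2$. In that case put $x=\alpha+y\geq1$. The strings counted by $W(y,1)$ are $100,010,001$, and those counted by $W'(y,1)$ are $1100,1010,0110,1001,0101$. Hence
\[
 \frac{W'(y,1)}{W(y,1)}=\frac{(x+1)^2+2x(x+1)+2x^2+R}{(x+1)^2+x(x+1)+x^2}\geq\frac{10}7>\sqrt2,
\]
where $R=2x+1\geq0$ accounts for the extra height in the strings beginning $10$.
\end{proof}

For primitive groups we quote two results. Pyber and Shalev~\cite{PS} proved that $S_n$ has at most $n^{O(\log n)}$ conjugacy classes of primitive subgroups. Mar\'oti~\cite[Theorem~1.1]{maroti} proved that a primitive group $H$ of degree $n>24$ either has order less than $n^{1+\log_2n}$, or satisfies $A_m^r\leq H\leq S_m\wr S_r$ in the product action on $r$-tuples of $k$-subsets of an $m$-set, where $n=\binom mk^r$.

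\begin{lemma}\label{primitive}
Let $H\leq S_n$ be primitive, with $H\not\geq A_n$ and $n$ large. Then $|H|\leq e^{O(\sqrt n\log n)}$, and $\sum_{h\in H}z^{-\ell(h)}\leq1+1/z$ for all $z\geq3/2$.
\end{lemma}
\begin{proof}
For the second assertion it suffices to show that $\sum_{h\neq1}(2/3)^{\ell(h)}=o(1)$, since $z^{1-\ell(h)}$ is nonincreasing in $z$ for $h\neq1$. Note that $\ell(h)$ is at least half the number of points moved by $h$.

Suppose $|H|<n^{1+\log_2n}$. Some set of at most $\log_2|H|$ points has trivial pointwise stabilizer, and it meets every $H$-translate of the support of any $h\neq1$. By averaging, $h$ moves at least $n/\log_2|H|$ points. Both assertions follow.

In the other case we may assume $1\leq k\leq m/2$ and $(k,r)\neq(1,1)$. Then $m\leq2\sqrt n$ and $m^r\leq n$, so $|H|\leq n^mr!\leq e^{O(\sqrt n\log n)}$. Elements outside $S_m^r$ move at least $n/2$ points, so they contribute $o(1)$. If $g\in S_m$ moves $j$ points, then it moves at least a proportion $j/(2m)$ of all $k$-sets. Indeed, choose a random $k$-set $X$ and random $x\in X$, $y\notin X$. If $g$ moves $x$, then it moves $X$ or $(X\setminus\{x\})\cup\{y\}$, and both sets are uniformly distributed. There are at most $m^{jr}\leq n^j$ elements of $S_m^r$ whose largest coordinate support has size $j$, and each moves at least $jn/(2m)\geq j\sqrt n/4$ points of $\Omega$. Finally $\sum_{j\geq1}n^j(2/3)^{j\sqrt n/8}=o(1)$.
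\end{proof}

\begin{proof}[Proof of Theorem~\ref{conditional}]
We start with imprimitive groups. If $n=rd$ with $r,d\geq2$ then $(r-1)(d-1)\geq n/2-1$, so for $\alpha\geq1$ Lemmas~\ref{blocks} and~\ref{substitution} give an exponentially small bound. For small $\alpha$ we use the inequality
\begin{equation}\label{density}
 P(\pi_1=\sigma)\leq\max\{1,\alpha\}^n/(n-1)!\qquad(\sigma\in S_n).
\end{equation}
The number of partitions into $r$ blocks of size $d$ is $J=\prod_{l=1}^r\binom{ld-1}{d-1}\geq2^{(r-1)(d-1)}$. If $\alpha\leq1$, the probability that $\pi_1$ and $\pi_2$ both preserve one of them is at most $J(n/J)^2$. This suffices, by Lemma~\ref{first-moment}(c).

There are at most $n!\,n^{O(\log n)}$ primitive groups $H\not\geq A_n$. Suppose first that $\alpha\geq z$, where $z=3t/4\geq3/2$. For each $H$, Lemma~\ref{primitive} gives
\[
 \sum_{\mathbf h\in H^t\text{ transitive}}\alpha^{-\ex(\mathbf h)}
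 \leq\sum_{\mathbf h\in H^t}z^{-\ex(\mathbf h)}\leq z^{n-1}(1+1/z)^t=O(z^{n-1}).
\]
Sum over $H$ and divide by $(n-1)!\,w_t(n)\geq(n-1)!\,t^{n-1}$. The result is at most $n^{O(\log n)}(3/4)^n$.

If $\alpha<3t/4$, Lemma~\ref{first-moment}(c) lets us ignore the conditioning, so it is enough to show that $P(\pi_1\in H)^t\leq e^{O(n)}/n!^2$. For $\alpha\leq3/2$ this follows from \eqref{density} and the bound on $|H|$. For $3/2\leq\alpha\leq t$, Lemma~\ref{primitive} gives
\[
 P(\pi_1\in H)^t=\left(\frac{\sum_{h\in H}\alpha^{-\ell(h)}}{\prod_{j=1}^{n-1}(1+j/\alpha)}\right)^t
 \leq\prod_{j=2}^{n-1}(1+j/t)^{-t}\leq\prod_{j=2}^{n-1}(1+j/2)^{-2}\leq\frac{4^n}{n!^2}.\qedhere
\]
\end{proof}

\section{Intransitive subgroups}

We next estimate $P(T_n)$ near the threshold. Put
\[
 z=1+\frac{n-1}\alpha=(n/\lambda)^{1/t},\qquad
 \beta=\frac{d\log\lambda}{d\alpha}=\frac{t(n-1)}{\alpha(\alpha+n-1)}=\frac{t(z-1)^2}{(n-1)z}.
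\]
If $\lambda\to1$ then $\beta+1/n\sim\eta$, uniformly in $t$. The quantity $\beta$ increases with $z$. On the other hand $\lambda\beta$ decreases for $z\geq(t+1)/(t-1)$, a range which includes $z\geq n^{1/t}$ once $n\geq9$. Hence
\begin{equation}\label{beta}
 \min\{1,\lambda\}\,\beta=O(\eta)\qquad\text{for all }\alpha>0.
\end{equation}
We also have $\eta\geq n^{-1+1/t}/4$, as one sees by separating the cases $n^{1/t}\leq4$ and $n^{1/t}>4$.

\begin{lemma}\label{small-orbits}
Suppose $\eta\leq\lambda\leq\log n$, and let $r_k=\min\{1,tk/\alpha\}$. Then $t/\alpha=O(n^{-1/5})$, and
\[
 \sum_{2\leq k\leq n/2}kP(T_k)E(N_k)=o(1),\qquad
 \sum_{2\leq k\leq n/2}r_k^kE(N_k)=o(\eta).
\]
\end{lemma}
\begin{proof}
Since $z-1\leq z\log z$, we have $t/\alpha\leq z\log(n/\lambda)/(n-1)$. Here $z=O(n^{(2-1/t)/t})=O(n^{3/4})$, which gives the first claim. The same inequality gives
\[
 \kappa:=\lambda t/\alpha=O(n^{-1+1/t}\log^2n).
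\]
Let $k_0=\lceil2\alpha/t\rceil$. By Lemma~\ref{first-moment}(a), $E(N_k)\leq(e^4\lambda/k)^k$ for $k\leq k_0$. By Lemma~\ref{first-moment}(b), $E(N_k)\leq e^{-k_0}$ for $k_0\leq k\leq n/2$, so these terms are negligible.

In degree $k$, transitivity requires $k-1$ successes in $tk$ steps, with conditional probabilities at most $(k-1)/\alpha,\dots,1/\alpha$. A union bound over their positions gives $P(T_k)\leq r_k^{k-1}$. The terms with $k\leq k_0$ therefore contribute $O(\lambda\kappa)=o(1)$ to the first sum and $O(\kappa^2)=o(\eta)$ to the second.
\end{proof}

\begin{theorem}\label{intransitive}
We have $P(T_n)=e^{-\lambda}+O(\eta)$. If $\alpha$ is an integer and $\eta\leq\lambda\leq\log n$, then more precisely
\begin{equation}\label{second-order}
 P(T_n)=e^{-\lambda}\left(1-\tfrac12\lambda^2(\beta+1/n)\right)+o(\eta).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{beta}, the derivative of $e^{-\lambda}$ with respect to $\alpha$ is $O(\eta)$. At the two ends of the range $\eta\leq\lambda\leq\log n$, the value of $e^{-\lambda}$ is within $\eta$ of $1$ and of $0$ respectively. Since $P(T_n)$ is monotone in $\alpha$, the first statement follows from \eqref{second-order} and \eqref{beta}.

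The event $L=n$ implies $U_{n-1}=0$. So by the Markov property
\begin{equation}\label{decomposition}
 P(T_n)=P(U_{n-1}=0)-\sum_{m=1}^{n-1}P(L=m)R_{n-m},
\end{equation}
where $R_k$ is the probability that $U_{n-1}=0$ given $U_{n-k}=k$. By Lemma~\ref{bernoulli}, $U_{n-1}$ is a sum of independent Bernoulli variables whose means $p_i$ satisfy $\sum p_i=\lambda(1-1/n)$ and
\[
 \sum p_i^2=\Bigl(\sum p_i\Bigr)^2\left(1-\frac{n-2}{n-1}\prod_{l=0}^{n-2}\bigl(1-(\alpha+l)^{-2}\bigr)^t\right)\sim\lambda^2(\beta+1/n)=o(1).
\]
Here we used $t\sum_l(\alpha+l)^{-2}\sim\beta\leq t/\alpha=O(n^{-1/5})$. Thus
\[
 P(U_{n-1}=0)=\prod(1-p_i)=e^{-\lambda}\left(1+\lambda/n-\tfrac12\lambda^2(\beta+1/n)\right)+o(\eta).
\]
If we start from $U_1=n-1$ instead, the same calculation gives $\sum p_i=\lambda+o(1)$ and $\sum p_i^2=o(1)$, so $R_{n-1}\sim e^{-\lambda}$. The term $m=1$ in \eqref{decomposition} is therefore $e^{-\lambda}\lambda/n+o(\eta)$.

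By \eqref{L-law} and Lemma~\ref{small-orbits}, the terms with $2\leq m\leq n/2$ contribute $o(1/n)$. For the rest write $k=n-m$. We have $R_1=0$, and $R_k\leq r_k^k$ by the union bound used above. Since $P(L=n-k)\leq E(N_k)$, these terms contribute $o(\eta)$.
\end{proof}

Theorem~\ref{main} follows from Theorems~\ref{conditional} and~\ref{intransitive}. For its last sentence, apply \eqref{second-order} to an integer $\alpha$ with $\lambda=1+O(\eta)$.

\begin{proof}[Proof of Theorem~\ref{hitting}]
Clearly $\tau\geq\tau_0$. Let $t_0$ be the least $t\geq2$ for which $\lambda\leq\log n$. If $t_0>2$, consider $t=t_0-1$. Then $\lambda>\log n$, which implies $t(n-1)/(\alpha+n-1)\leq\log n$. Hence
\[
 E(N_1(N_1-1))\leq\lambda^2\left(1+\frac1{\alpha+n-2}\right)^t=(1+o(1))\lambda^2,
\]
and by Chebyshev's inequality $G_{t_0-1}$ has a fixed point with high probability. So in every case $\tau_0\geq t_0$ with high probability.

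With high probability $G_{t_0}$ has at most $\log^2n$ fixed points, and the other points form a single orbit $X$. This follows from Markov's inequality and Lemma~\ref{small-orbits} if $\lambda\geq\eta$, and from Theorem~\ref{intransitive} otherwise. Given $X$, the restrictions of $\pi_1,\dots,\pi_{t_0}$ to $X$ are independent Ewens permutations conditioned on transitivity. So by Theorem~\ref{conditional}, $G_{t_0}\geq\Alt(X)$ with high probability.

For $x\notin X$, the first later permutation to move $x$ sends it to a uniformly random other point. With probability $1-O(\log^4n/n)$ all these images lie in $X$. Then $G_{\tau_0}$ is transitive and contains $\Alt(X)$. The translates $gX$, $g\in G_{\tau_0}$, cover $\Omega$ and all meet $X$, so the groups $\Alt(gX)$ generate $A_n$.
\end{proof}

\section{Below the threshold}

By Theorem~\ref{conditional}, it suffices to prove Theorem~\ref{relative} with $P(T_n)$ on the left. For (a) we pass to a larger degree, in which the giant orbit typically has about $n$ points, and find the probability that it has exactly $n$.

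Put $\nu=n+s$, $\eps=n/\nu$ and $\rho=(\alpha+s)/(\alpha+\nu)$. Equation \eqref{s-def} says that $1-\eps=\rho^t$. Eliminating $s$ gives $\alpha/n=\sum_{j\geq1,\,t\nmid j}\rho^j$, which has a unique solution $\rho\in(0,1)$. So $s$ exists and is unique. With $\Sigma=1+\rho+\dots+\rho^{t-1}$ we have
\[
 1-\delta=t\rho^{t-1}/\Sigma,\qquad1-\gamma=t\rho^{t-1}/\Sigma^2,\qquad\eps\alpha/n=\Sigma-1.
\]
The AM--GM inequality gives $t\rho^{(t-1)/2}\leq\Sigma\leq t$, so $\rho^t\leq1-\delta\leq\rho^{t/4}$ and $1-\gamma\leq1/t$. Therefore
\begin{equation}\label{delta}
 \eps/4\leq\delta\leq\eps,\qquad1/2\leq\gamma\leq1,\qquad t/(\alpha+s)<1/s,\qquad s<\alpha.
\end{equation}

In the next two lemmas we assume $s\eps^3\to\infty$, and $L$, $U_j$, $Q_j$ refer to the exploration \emph{in degree $M=\lceil\nu\rceil$}. Put $\sigma=\sqrt{\gamma s\eps}/\delta$, which has order $\sqrt{s/\eps}$. Then
\begin{equation}\label{scales}
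 \eps^{-2}=o(\sigma),\qquad\sigma=o(s\eps),\qquad s\eps\leq\min\{s,n\}.
\end{equation}
Let $\varphi$ be the standard normal density and $\bar\Phi(y)=\int_y^\infty\varphi$.

\begin{lemma}\label{clt}
For fixed $y$ and $m=\lfloor n+y\sigma\rfloor$, we have $P(L>m)\sim\eps\bar\Phi(y)$.
\end{lemma}
\begin{proof}
By \eqref{monotone} it is enough to prove this when the exploration is run with parameter $\lfloor\alpha\rfloor$ or $\lceil\alpha\rceil$, with $s,\eps,\sigma$ unchanged. Then Lemma~\ref{bernoulli} applies. Fix a large constant $K>|y|$, and let $k=\lceil K/\eps^2\rceil=o(\sigma)$. Implicit constants do not depend on $K$, and $K\to\infty$ after $n\to\infty$.

\emph{Step 1: the mean.} Put
\[
 \mu(x)=\nu\left(1-\frac{x}{\alpha+\nu}\right)^t,\qquad g(x)=\nu-x-\mu(x),\qquad X_j=U_j-E(U_j).
\]
The derivative of $(1-j/A)^t$ with respect to $A$ lies in $[0,1/A]$, so rounding the parameters changes $\mu$ by $O(1)$. Thus $E(U_j)=\mu(j)+O(1)$ and
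\[
 Q_j=g(j)-X_j+O(1).
\]
The function $g$ is concave, with $g(0)=g(n)=0$, $g'(n)=-\delta$ and $g'''\geq0$. Hermite interpolation at $0,n,n$ therefore gives
\begin{equation}\label{parabola}
 g(x)\geq\delta x(n-x)/n\qquad(0\leq x\leq n).
\end{equation}
For $|x-n|\leq K\sigma$, \eqref{delta} and \eqref{scales} give $\mu(x)=s(1+o(\eps))$ and $g''(x)=O(1/s)$, so
\begin{equation}\label{linear}
 g(x)=-\delta(x-n)+o(\delta\sigma).
\end{equation}

\emph{Step 2: the endpoint.} Let $i\in\{0,k\}$, and condition on $U_i=u$, where $u=E(U_i)+o(\sqrt n)$. Since $\theta_k=1-O(k/s)=1-o(\eps)$, the ratio $\vartheta=\theta_m/\theta_i$ is $(1-\eps)(1+o(\eps))$. The conditional mean of $X_m$ is thus $o(\sqrt n\,s/\nu)=o(\delta\sigma)$. Also $u\vartheta\sim s$ and $1-\vartheta\sim\eps$. The product in Lemma~\ref{bernoulli} is $1-\chi$, where
\[
 \chi\sim\frac{tn}{(\alpha+s)(\alpha+\nu)}=\frac{(1-\gamma)\eps}s.
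\]
So the conditional variance of $X_m$ is
\[
 u\vartheta(1-\vartheta)-u(u-1)\vartheta^2\chi\sim\gamma s\eps=(\delta\sigma)^2\to\infty.
\]
By the central limit theorem for Bernoulli sums and \eqref{linear},
\begin{equation}\label{normal}
 Q_m/(\delta\sigma)\to N(-y,1)\quad\text{in distribution.}
\end{equation}
This holds unconditionally, and also given any value of $X_k$ which is $o(\sqrt n)$.

\emph{Step 3: early survival.} Let $p=\nu/(\alpha+\nu)$ and $p_\pm=p(1\pm Ck/\nu)$, for a suitable absolute constant $C$. Note that $p_+<1$, because $k=o(\alpha)$. In the first $k$ rounds the success probability is at most $p_+$, and it is at least $p_-$ while at most $k$ points have been discovered. Let $Z_\pm$ be the total progeny of a Galton--Watson process with offspring law $\Bin(t,p_\pm)$, and $\zeta_\pm$ its survival probability. Coupling the explorations gives
\[
 \zeta_-\leq P(L>k)\leq P(Z_+>k).
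\]
The survival probability is $\zeta>0$ when the binomial parameter is
\[
 \psi(\zeta)=\frac{1-(1-\zeta)^{1/t}}{\zeta}=\frac1t\int_0^1(1-\zeta v)^{1/t-1}\,dv,
\]
and $\psi(\eps)=p$. The integral shows that $\psi$ is log-convex, so $(\log\psi)'\geq(\log\psi)'(0)\geq1/4$. As $p_\pm/p=1+o(\eps)$, we get $\zeta_\pm\sim\eps$. Conditioned on extinction, the larger process has mean offspring $tp_+(1-\zeta_+)^{1-1/t}\leq1-\zeta_+/4$, by the calculation that gave \eqref{delta}. So $E(Z_+;Z_+<\infty)\leq4/\zeta_+$. It follows that $E(\min\{k,Z_+\})=O(\eps k)$ and
\begin{equation}\label{survival}
 P(L>k)=\eps(1+O(1/K)+o(1)).
\end{equation}

\emph{Step 4: the upper bound.} The integral also gives $tp\leq\eps^{-1}\log(1/(1-\eps))$. So $tp_+-1$ is $O(\eps)$ if $\eps\leq1/2$, and $O(\log n)$ otherwise. As $\eps^2n\to\infty$, in both cases $k(tp_+-1)=o(\sqrt n)$. By the coupling and Wald's identity,
\[
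 E(Q_k;L>k)\leq1+(tp_+-1)E(\min\{k,Z_+\})=o(\eps\sqrt n).
\]
Moreover $0\leq g(k)\leq kg'(0)=k(tp-1)$. So, outside an event of probability $o(\eps)$, the event $L>k$ implies $X_k=o(\sqrt n)$. Since $L>m$ implies $Q_m\geq1$, the Markov property and \eqref{normal} give
\[
 P(L>m)\leq P(L>k)\bar\Phi(y)+o(\eps).
\]

\emph{Step 5: the lower bound.} By \eqref{monotone} and Harris's inequality for decreasing events in a product space,
\[
 P(L>m)\geq P(L>k)\,P(Q_j\geq1\text{ for }k\leq j\leq m).
\]
By \eqref{survival}, it remains to show that the last factor is at least $\bar\Phi(y)-O(1/K)-o(1)$.

By Lemma~\ref{bernoulli}, the variables $\Delta_l=X_l-(\theta_l/\theta_{l-1})X_{l-1}$ are martingale differences with $E(\Delta_l^2)\leq E(U_{l-1}-U_l)$. We have $X_j-(\theta_j/\theta_i)X_i=\sum_{i<l\leq j}(\theta_j/\theta_l)\Delta_l$, where the coefficients lie in $[0,1]$ and increase with $l$. Partial summation and Doob's inequality give
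\begin{equation}\label{doob}
 E\Bigl(\max_{i\leq j\leq i'}\bigl(X_j-(\theta_j/\theta_i)X_i\bigr)^2\Bigr)\leq16E(U_i-U_{i'}).
\end{equation}
We apply this in three ranges.

First let $k\leq x\leq n/2$. For $j\in[x/2,x]$ we have $g(j)\geq g(x)/2\geq\eps x/16\geq K/16$, by concavity and \eqref{parabola}. By \eqref{doob} with $i=0$, the probability that $Q_j\leq0$ for some such $j$ is
\[
 O\bigl((x+g(x))/g(x)^2\bigr)=O\bigl(1/(\eps^2x)\bigr).
\]
Summing dyadically, the range $k\leq j\leq n/2$ costs $O(1/K)$.

Next let $K\sigma\leq x\leq n/2$ and $i=\lceil n-x\rceil$. For $n-j\in[x/2,x]$ we have $g(j)\geq\eps x/16$. Since $\mu(i)\leq s+x$ and $1-\theta_i=O(\eps)$, we have $E(X_i^2)=O(\eps(s+x))$ and $E(U_i-U_n)=O(x)$. By \eqref{doob}, the probability that $Q_j\leq0$ for some such $j$ is
\[
 O\bigl((\eps s+x)/(\eps x)^2\bigr)=O\bigl(\sigma^2/x^2+1/(\eps^2x)\bigr).
\]
Summing dyadically, the range $n/2\leq j\leq n-K\sigma$ costs $O(1/K^2)+o(1)$.

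Finally let $i=\lceil n-K\sigma\rceil$. Then $E(X_i^2)=O(s\eps)$, $\theta_m/\theta_i\to1$ and $E(U_i-U_m)=o(s\eps)$. By \eqref{doob}, $\max_{i\leq j\leq m}|X_j-X_m|=o(\delta\sigma)$ with high probability. By \eqref{linear} we then have $Q_j\geq Q_m-o(\delta\sigma)$ for $i\leq j\leq m$. So by \eqref{normal} all these $Q_j$ are positive with probability $\bar\Phi(y)+o(1)$.
\end{proof}

\begin{lemma}\label{llt}
We have $P(L=n)\sim\eps/(\sigma\sqrt{2\pi})$.
\end{lemma}
\begin{proof}
Let $q_m=P(L=m)$. If $|m-n|\leq3\sigma$ then $j=M-m=s(1+o(\eps))$, and Lemma~\ref{words} gives
\[
 \log\frac{q_{m-1}q_{m+1}}{q_m^2}\geq\log\frac{a_{j+1}a_{j-1}}{a_j^2}\geq\frac t{\alpha+j}-\frac1j=-\frac{\delta+o(\eps)}j\geq-\frac{2\eps}s\geq-\frac{32}{\sigma^2}.
\]
Define $F_n(y)=\sigma\eps^{-1}q_me^{16y^2}$ at $y=(m-n)/\sigma$, and interpolate linearly. The interpolated sequence is log-convex, so $F_n$ is convex on $[-2,2]$. By Lemma~\ref{clt}, its integral over any subinterval converges to that of $\varphi(y)e^{16y^2}$. For $0\leq y\leq1$ convexity gives
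\[
 2F_n(y)-F_n(2y)\leq F_n(0)\leq\tfrac12(F_n(y)+F_n(-y)).
\]
Average over $y\in[0,y_0]$, let $n\to\infty$, and then let $y_0\to0$. We get $F_n(0)\to\varphi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}(a)]
We must show that $P(T_n)\sim\delta\gamma^{-1/2}\Lambda(s)$, where
\[
 \Lambda(x)=\frac{n^nx^x}{(n+x)^{n+x}}\left(\frac{(\alpha+x)^{(n)}}{\alpha^{(n)}}\right)^t.
\]
Comparing a sum with an integral gives
\begin{equation}\label{Lambda}
 (\log\Lambda)'(x)=\log\frac x{n+x}+t\log\frac{\alpha+n+x}{\alpha+x}+O\left(\frac t{\alpha+x}\right),
\end{equation}
and the two main terms cancel at $x=s$. Passing to a subsequence, we may assume that $s\to\infty$ or $s=O(1)$.

Suppose $s\to\infty$. If $\eps\geq1/2$ then $s\eps^3\geq s/8$. If $\eps\leq1/2$ then $\eps\alpha/n=\Sigma-1\geq(t-1)/2$, so $s\eps^3=(1-\eps)\eps^2n\geq\xi^2/8$. Thus $s\eps^3\to\infty$, and Lemma~\ref{llt} applies. By \eqref{L-law} in degree $M$ and Stirling's formula,
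\[
 P(L=n)=\frac nMP(T_n)\binom Mn\left(\frac{\alpha^{(n)}}{(\alpha+\lceil s\rceil)^{(n)}}\right)^t\sim\frac{\eps P(T_n)}{\sqrt{2\pi s\eps}\,\Lambda(\lceil s\rceil)}.
\]
Hence $P(T_n)\sim\delta\gamma^{-1/2}\Lambda(\lceil s\rceil)$. By \eqref{delta} and \eqref{Lambda}, $(\log\Lambda)'=O(1/s)$ on $[s,s+1]$, so $\Lambda(\lceil s\rceil)\sim\Lambda(s)$.

Now suppose $s=O(1)$. Then $\rho^t\to0$, so $\delta,\gamma\to1$ and $ts/\alpha\to0$. On $(0,s]$ the right side of \eqref{Lambda} is $\log(x/s)+O(1/n+t/\alpha)$. As $\Lambda(0+)=1$, integrating gives $\Lambda(s)\sim e^{-s}$. By \eqref{s-def} we have $t/(\alpha+\nu)\leq n^{-1}\log(\nu/s)$, so
\[
 \frac\lambda s=\frac n\nu\left(1+\frac s\alpha\right)^{-t}\left(\frac{\alpha+\nu}{\alpha+n-1}\right)^t=(1+o(1))(\nu/s)^{O(1/n)}.
\]
Thus $\lambda=s+o(1)$, and Theorem~\ref{intransitive} gives $P(T_n)\sim e^{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}(b)]
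We may assume that $\xi$ converges. Note that $tn/\alpha=O(n^{-1/2})$. Take a uniformly random string of length $tn$ with $n-1$ ones, and let $H_j$ be its height after $j$ rounds. By the cycle lemma, exactly one of its $n$ rotations by whole rounds is a $t$-word, namely the one starting at the first minimum of $H$. So there are $\frac1n\binom{tn}{n-1}$ words of size $n$, and this rotation is uniform among them. By \eqref{Tn-formula} it suffices to show that its expected weight is $E(e^{\xi\mathcal B})+o(1)$.

Let $h_i$ be the heights of the word, $h^*$ their maximum, and $I=\sum_{j<n}h_{tj}$. The sum of $h_{i-1}$ over all positions is $tI+O(tn)$. The sum over positions of ones is $I$, because each rise from $h$ to $h+1$ is matched by a fall from $h+1$ to $h$ at the end of a round. Hence the logarithm of the weight is
\[
 (t-1)I/\alpha+O\bigl(n^{-1/2}+(h^*/n)^2\bigr).
\]
It is also at most $tnh^*/\alpha=O(h^*/\sqrt n)$. In terms of the original string,
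\[
 I=\sum_{j<n}(H_j-\min H)+O(n),\qquad h^*\leq2\max|H_j|+O(1).
\]

We use the invariance principle for exchangeable variables \cite[Theorem~24.1]{billingsley}: if their sum and their largest absolute value tend to $0$, and their sum of squares tends to $1$, then their partial sum process converges to a Brownian bridge $b$. Applied to the $tn$ centred and normalized letters, this shows that $H_{\lfloor ny\rfloor}/\sqrt{n(t-1)/t}$ converges to $b(y)$, however $t$ varies. By Vervaat's theorem~\cite{vervaat}, $\int_0^1(b-\min b)$ has the law of $\mathcal B$. So the weight converges in distribution to $e^{(\lim\xi)\mathcal B}$.

It remains to check uniform integrability. Let $p=(n-1)/(tn)$. The law of either half of the string has bounded density with respect to independent Bernoulli$(p)$ letters. Indeed, this density is a binomial point probability, which is $O(n^{-1/2})$, divided by $P(\Bin(tn,p)=n-1)$, which has order $n^{-1/2}$. Doob's inequality, applied to the first half and the reversed second half, now gives $E(\exp(C\max|H_j|/\sqrt n))=O_C(1)$ for every $C$. So the weight is bounded in $L^2$, and its expectation converges as required.
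\end{proof}

\end{document}
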